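\documentclass{amsart}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pol}{\mathcal P}
\newcommand{\Zer}{\mathcal Z}

\begin{document}

\title{A normal product of two automatic series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over every finite field we give an explicit algebraic power series and an explicit automatic power series whose product is normal. Hence neither the Laurent series of polynomial subword complexity nor those of entropy zero form a ring, which answers a question of Firicel. The same argument gives, for every prime $p$, two automatic real numbers whose product is normal in base $p$. We also show that neither class of series is closed under taking reciprocals, and that the rational functions are the only multipliers that preserve either class.
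\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

The coefficients of a Laurent series over a finite field $\F_q$ form an infinite word on a finite alphabet, and one can measure how complicated the series is by counting the subwords of each length. The count is bounded for a rational function. By theorems of Christol and Cobham, it grows at most linearly for an algebraic series. At the other extreme are the normal series, in which every word occurs with the frequency it would have in a random sequence.

How much complexity can arithmetic create? Firicel~\cite{Firicel} introduced the class $\Pol$ of Laurent series whose complexity grows at most polynomially, and the larger class $\Zer$ of series of entropy zero. She proved that both are vector spaces over $\F_q(t)$ and that both are closed under the Hadamard product, differentiation, and the Cartier operators. Algebraic series have all of these closure properties, and in addition they form a field. Firicel asked whether $\Pol$ and $\Zer$ are rings, and she showed that certain products of lacunary series do lie in $\Pol$.

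In this paper we show that the answer is negative, and that a single multiplication can lead from linear complexity to normality. Throughout, $p$ is a prime, $q = p^s$, and $d > 1$ is an integer such that
\[
	d \equiv 1 \pmod{2 p^{s+1}}.
\]
Let
\[
	r_k = \frac{d^k - 1}{d - 1} \qquad (k \geq 0)
\]
be the integer whose base-$d$ representation consists of $k$ ones. For $m \geq 1$, let $u(m) \in \{0, \dots, p-1\}^s$ list the $s$ base-$p$ digits of $m$ that lie immediately above its least significant nonzero digit, and let $u(0)$ be the zero vector. A choice of basis for $\F_q$ over $\F_p$ allows us to read $u(m)$ as an element of $\F_q$. When $q = 2$, the sequence $u$ is the regular paperfolding sequence, and we may take $d = 9$.

\begin{theorem}\label{main}
The series
\[
	f = \sum_{m \geq 0} u(m) t^m
	\qquad \text{and} \qquad
	g = \sum_{k \geq 0} t^{r_k}
\]
in $\F_q[[t]]$ are automatic, and $f$ is algebraic over $\F_q(t)$. Their product $f g$ is normal.
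\end{theorem}

Here $f$ is $p$-automatic and $g$ is $d$-automatic. They could not both be $p$-automatic, since then their product would be algebraic.

There are parallel questions for real numbers. Lehr, Shallit, and Tromp~\cite{LST} showed that a product of two automatic real numbers need not be automatic. Bergelson and Downarowicz~\cite{BD} showed that multiplication preserves neither normality nor determinism, which is a measure-theoretic form of zero entropy. Our proof tolerates carries, and it gives the following.

\begin{theorem}\label{real}
Let $s = 1$. The real numbers $\xi = \sum_{m \geq 0} u(m) p^{-m}$ and $\eta = \sum_{k \geq 0} p^{-r_k}$ have automatic base-$p$ expansions, and $\xi \eta$ is normal in base $p$.
\end{theorem}

If we ask only that every word occur in the product, and we do not insist that the second factor be automatic, then the first factor can be any irrational series.

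\begin{theorem}\label{multipliers}
Let $F \in \F_q((t))$ be a series that is not a rational function. There is a series $G \in 1 + t \F_q[[t]]$, with at most $(q + 4) N$ subwords of length $N$ for each $N \geq 1$, such that every word on $\F_q$ occurs in $F G$ and also in $1/G$.
\end{theorem}

The reason behind Theorems~\ref{main} and \ref{real} is that $k \mapsto r_k$ extends to an isometry of the $p$-adic integers. Its inverse $\lambda$ is essentially a logarithm, and the $n$th coefficient of $f g$ turns out to be a sum of consecutive values of $u$ ending at $\lambda(n)$. Although $\lambda$ is continuous, the high digits of $\lambda(n+1), \lambda(n+2), \dots$ are asymptotically independent. Two of the techniques we use are classical. The $p$-adic logarithm has been used to estimate exponential sums since Postnikov~\cite{Postnikov}, and the removal of low digits by averaging over multiples of a power of the base appears in the work of Mauduit and Rivat~\cite{MR}.

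Section~\ref{definitions} contains definitions. We prove Theorems~\ref{main} and \ref{real} and deduce some corollaries in Section~\ref{products}, and we look at the binary case in Section~\ref{examples}. Theorem~\ref{multipliers} is proved in Section~\ref{multipliers section}.

\section{Definitions and notation}\label{definitions}

We attach to a Laurent series $F = \sum_{n \geq n_0} a_n t^n \in \F_q((t))$ the sequence $(a_n)_{n \geq 0}$, and we apply terminology for sequences to $F$. (The variable $t$ corresponds to $1/T$ in \cite{Firicel}.)

\begin{definition}
The \emph{complexity} $\rho_F(N)$ is the number of distinct words $a_n \cdots a_{n+N-1}$ with $n \geq 0$. We write $F \in \Pol$ if $\rho_F(N) = O(N^C)$ for some $C$, and we write $F \in \Zer$ if $\frac{1}{N} \log \rho_F(N) \to 0$.
\end{definition}

\begin{definition}
A sequence on an alphabet of size $q$ is \emph{normal} if, for every $\ell \geq 1$, every word of length $\ell$ occurs in it with limiting frequency $q^{-\ell}$. A real number is \emph{normal in base $p$} if its sequence of base-$p$ digits is normal.
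\end{definition}

A normal series satisfies $\rho_F(N) = q^N$, so it does not belong to $\Zer$.

\begin{definition}
Let $b \geq 2$. A sequence $(a_n)_{n \geq 0}$ is \emph{$b$-automatic} if there are only finitely many distinct subsequences $(a_{b^j n + i})_{n \geq 0}$ with $j \geq 0$ and $0 \leq i < b^j$. Equivalently, a finite automaton computes $a_n$ from the base-$b$ digits of $n$; see \cite{AS}. A sequence is \emph{automatic} if it is $b$-automatic for some $b$.
\end{definition}

\begin{example}\label{automatic}
The subsequence $(u(p^j n + i))_{n \geq 0}$ is equal to $u$ if $i = 0$, and it has period dividing $p^s$ if $0 < i < p^j$. Therefore $u$ is $p$-automatic. The characteristic sequence of $\{r_k : k \geq 0\}$ is $d$-automatic, since an automaton can check that all digits are $1$.
\end{example}

Let $\Z_p$ be the ring of $p$-adic integers, with valuation $\nu$ and absolute value $|x|_p = p^{-\nu(x)}$. Integrals over $\Z_p$ are taken with respect to the Haar probability measure $\mu$. We write $x \in \Z_p$ as $\sum_{i \geq 0} x[i] p^i$ with digits $x[i] \in \{0, \dots, p-1\}$, and we let $\sigma(x) = (x - x[0])/p$ be the map that deletes the lowest digit. Extend $u$ to a function $\Z_p \to \Z^s$ by
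\[
	u(x) = \bigl( x[\nu(x) + 1], \dots, x[\nu(x) + s] \bigr) \qquad (x \neq 0).
\]
Then
\begin{equation}\label{invariance}
	u(p x) = u(x) \quad \text{and} \quad u(\varepsilon x) = u(x)
	\qquad \text{for all } x \in \Z_p, \ \varepsilon \in 1 + p^{s+1} \Z_p.
\end{equation}

For $\alpha \in \R$, let $e(\alpha) = \exp(2 \pi \sqrt{-1} \, \alpha)$. For $x \in \Q_p$, let $\{x\}$ be the element of $\Z[1/p] \cap [0, 1)$ that is congruent to $x$ modulo $\Z_p$. The characters of $\Z_p$ are the maps $x \mapsto e(\{\theta x\})$ with $\theta \in \Q_p/\Z_p$. On $\R^s$ we use the standard inner product and the maximum norm $\| \cdot \|$. Finally, let
\[
	D = d - 1 \qquad \text{and} \qquad w = \nu(D).
\]

\subsection{Classical results}

The first statement below is due to Christol~\cite{Christol, CKMR} and the second to Cobham~\cite{Cobham}.

\begin{theorem}\label{Christol}
Let $F \in \F_q[[t]]$.
\begin{enumerate}
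\item $F$ is algebraic over $\F_q(t)$ if and only if it is $p$-automatic.
\item If $F$ is automatic, then $\rho_F(N) = O(N)$.
\end{enumerate}
\end{theorem}

We detect normality with exponential sums. The first statement of the next theorem is Fourier inversion on a finite group. The second combines Wall's theorem with Weyl's criterion; see \cite[Chapter~1]{KN}.

\begin{theorem}\label{Weyl}
\
\begin{enumerate}
\item Let $c(n) \in \Z^s$ for $n \geq 0$. The sequence $(c(n) \bmod p)_{n \geq 0}$ on the alphabet $\F_p^s$ is normal if and only if
\[
	\sum_{n < N} e\Bigl( \sum_{i=1}^\ell \langle \alpha_i, c(n+i) \rangle \Bigr) = o(N)
\]
whenever $\alpha_1, \dots, \alpha_\ell \in \frac{1}{p} \Z^s$ are not all in $\Z^s$.
\item A real number $x$ is normal in base $p$ if and only if $\sum_{n < N} e(A p^n x) = o(N)$ for every integer $A \neq 0$.
\end{enumerate}
\end{theorem}

\section{Products of automatic series}\label{products}

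The coefficients of both $f g$ and $\xi \eta$ are governed by the integer vectors
\[
	c(n) = \sum_{k \, : \, r_k \leq n} u(n - r_k) \in \Z^s.
\]
We first rewrite $c(n)$ using a $p$-adic change of variable. We then prove one exponential sum estimate, Theorem~\ref{sum}, from which Theorems~\ref{main} and \ref{real} both follow.

For $n \in \Z_p$, define
\[
	\lambda(n) = \frac{\log(1 + D n)}{\log d},
	\qquad \text{so that} \qquad
	\lambda'(n) = \frac{D}{\log d} \cdot \frac{1}{1 + D n},
\]
where $\log$ is the $p$-adic logarithm.

\begin{lemma}\label{logarithm}
Let $n, y \in \Z_p$.
\begin{enumerate}
\item The map $\lambda$ is an isometry of $\Z_p$ onto itself. In particular, it preserves $\mu$.
\item $\lambda'(n)$ is a unit, and $\lambda(n + y) - \lambda(n) - y \lambda'(n) \in y^2 \Z_p$.
\item $u(n - r_k) = u(\lambda(n) - k)$ for every integer $k \geq 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
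We have $D^{j-1}/j \in p^{s+1} \Z_p$ for all $j \geq 2$. For $j = 2$ this is the assumption on $d$, and for $j \geq 3$ it follows from $\nu(j) \leq 2 (j - 2) \leq (j - 2) w$. Therefore the function
\[
	r(x) = \frac{d^x - 1}{D} = x \Bigl( 1 + \sum_{j \geq 2} \binom{x - 1}{j - 1} \frac{D^{j-1}}{j} \Bigr)
	\qquad (x \in \Z_p)
\]
satisfies
\begin{equation}\label{isometry}
	r(x) - r(x') = d^{x'} r(x - x') \in (x - x') (1 + p^{s+1} \Z_p).
\end{equation}
Thus $r$ is an isometry. It permutes the residue classes modulo each power of $p$, so it is onto, and its inverse is $\lambda$. This proves statement~1. Statement~3 follows from \eqref{invariance} and \eqref{isometry} with $x = \lambda(n)$ and $x' = k$.

The same bound on $D^{j-1}/j$ gives $\log(1 + D z) \in D (z + p z^2 \Z_p)$ for $z \in \Z_p$. Taking $z = 1$ shows that $D/\log d$ is a unit. Taking $z = y/(1 + D n)$, for which $\lambda(n + y) - \lambda(n) = \log(1 + D z)/\log d$, gives statement~2.
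\end{proof}

For $K \geq 0$ and $x \in \Z_p$, let
\[
	H_K(x) = \sum_{k=0}^{K-1} u(x - k).
\]
By Lemma~\ref{logarithm},
\begin{equation}\label{coefficient}
	c(n) = H_K(\lambda(n)) \qquad \text{whenever } r_{K-1} \leq n < r_K.
\end{equation}
We need four properties of $H_K$.

\begin{lemma}\label{sums}
Let $K \geq 1$, $J \geq 0$, and $x, x' \in \Z_p$.
\begin{enumerate}
\item If $M > s$ and $x \not\equiv k \pmod{p^{M-s}}$ for all $0 \leq k < K$, then $H_K$ is constant on $x + p^M \Z_p$.
\item If $K < p^{J+1}$, then $\| H_K(x) - H_K(x') \| \leq (J + 2) p^{s+2}$.
\item If $K \geq p^J$, then on each coset of $p^{J+1} \Z_p$ the function $H_K \bmod p$ is uniformly distributed in $\F_p^s$.
\item Let $j \geq 0$, and let $K'$ be the number of $k \in \{0, \dots, K-1\}$ such that $k \equiv x \pmod{p^j}$. For all $z \in p^s \Z_p$,
\[
	H_K(x + p^j z) - H_K(x) = H_{K'}(\sigma^j x + z) - H_{K'}(\sigma^j x).
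\]
\end{enumerate}
\end{lemma}

\begin{proof}
If $\nu(x - k) = v$, then $u(x - k)$ is unchanged when $x$ is altered by an element of $p^{v+s+1} \Z_p$. This proves statement~1. It also shows that, in statement~4, only the terms with $k \equiv x \pmod{p^j}$ contribute to the left side. For these terms, $x - k$ runs through $p^j (\sigma^j x - k')$ with $0 \leq k' < K'$, so statement~4 follows from \eqref{invariance}.

For statement~2, group the terms of $H_K(x)$ according to $v = \nu(x - k)$. For fixed $v$, the function of $k$ that equals $u(x - k)$ when $\nu(x - k) = v$ and equals $0$ otherwise has period $p^{v+s+1}$. Its sum over a period is independent of $x$. An incomplete period contains at most $p^{s+1}$ nonzero terms, so it contributes between $0$ and $p^{s+2}$ to each coordinate. We apply this for $0 \leq v \leq J$. At most one value of $k$ satisfies $\nu(x - k) > J$, and it contributes between $0$ and $p$ to each coordinate.

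For statement~3, let $x \notin \{0, \dots, K-1\}$, and let $v$ be the largest of the valuations $\nu(x - k)$ for $0 \leq k < K$. Then $v \geq J$, and all of these valuations are constant on the ball $x + p^{v+1} \Z_p$. Balls of this kind partition $\Z_p \setminus \{0, \dots, K-1\}$, so it suffices to prove uniform distribution on one of them.

Let $T$ be the number of $k$ for which the maximum $v$ is attained. These values of $k$ are consecutive terms of a progression with difference $p^v$. If there were $p$ of them, one would satisfy $\nu(x - k) > v$. Therefore $1 \leq T \leq p - 1$.

Modulo $p$, the digit $(x - k)[i]$ is the sum of $x[i]$ and a function of the lower digits of $x$. Hence, on our ball, the $i$th coordinate of $H_K(x)$ is congruent modulo $p$ to
\[
	T \cdot x[v + i] + \bigl( \text{a function of } x[v+1], \dots, x[v+i-1] \bigr).
\]
Since $T$ is invertible modulo $p$, the map $(x[v+1], \dots, x[v+s]) \mapsto H_K(x) \bmod p$ is a bijection.
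\end{proof}

The next two lemmas express the independence of the shifts of $\lambda$. The first says that a linear combination of their derivatives is rarely small. We keep track of the dependence on $L$, because carries will force us to let $L$ grow.

\begin{lemma}\label{derivatives}
Let $L, m \geq 1$, and let $\beta_1, \dots, \beta_L \in \Z_p$ include at least one unit. Then
\[
	\mu \Bigl\{ n \in \Z_p : \sum_{i=1}^L \beta_i \lambda'(n + i) \in p^m \Z_p \Bigr\}
	\leq L \, p^{2 w + 1 - m/L}.
\]
\end{lemma}

\begin{proof}
Let $a = \lfloor m/L \rfloor - 2 w$. We may assume $a \geq 1$, since otherwise the bound exceeds $1$. The set in question is $\{n \in \Z_p : |P(n)|_p \leq p^{-m}\}$, where
\[
	P(X) = \sum_{i=1}^L \beta_i \prod_{i' \neq i} \bigl( 1 + D (X + i') \bigr)
\]
has degree at most $L - 1$. It suffices to show that this set meets fewer than $L$ residue classes modulo $p^a$.

Suppose instead that it contains $L$ points that are distinct modulo $p^a$. Lagrange interpolation at these points gives
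\[
	|P(X)|_p \leq p^{-m + (w + a - 1)(L - 1)}
	\qquad \text{whenever } |X|_p \leq p^w.
\]
Choose $i$ such that $\beta_i$ is a unit, and let $X = -i - 1/D$. Then $|X|_p = p^w$ and
\[
	|P(X)|_p = \bigl| D^{L-1} (i - 1)! \, (L - i)! \bigr|_p \geq p^{-(w + 1)(L - 1)}.
\]
Therefore $m \leq (2 w + a)(L - 1) < m$, a contradiction.
\end{proof}

\begin{lemma}\label{digits}
If $\Psi : \Z_p \times \Z_p^L \to \R$ is continuous, then
\[
	\lim_{j \to \infty} \int \Psi\bigl( n, \sigma^j \lambda(n + 1), \dots, \sigma^j \lambda(n + L) \bigr) \, dn
	= \iint \Psi(n, a) \, da \, dn.
\]
\end{lemma}

\begin{proof}
We may assume that $\Psi$ depends only on its arguments modulo $p^M$, for some $M$. Let $m = j + M$. The residue of $\sigma^j x$ modulo $p^M$ is determined by which of the intervals $[b/p^M, (b+1)/p^M)$ contains $\{x/p^m\}$. It therefore suffices to show that, as $n$ ranges over a fixed coset $U$ of $p^M \Z_p$, the distribution of
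\[
	\bigl( \{\lambda(n + 1)/p^m\}, \dots, \{\lambda(n + L)/p^m\} \bigr)
\]
converges to the uniform distribution on $(\R/\Z)^L$ as $m \to \infty$.

We check Fourier coefficients. Let $(b_1, \dots, b_L) \in \Z^L$ be nonzero, and put $\Lambda(n) = \sum_i b_i \lambda(n + i)$. Let $m \geq 2 M$. Translation by $y \in p^{\lceil m/2 \rceil} \Z_p$ preserves $U$, and $\Lambda(n + y) \equiv \Lambda(n) + y \Lambda'(n) \pmod{p^m}$ by Lemma~\ref{logarithm}. Averaging over $y$ gives
\[
	\Bigl| \int_U e\bigl( \{\Lambda(n)/p^m\} \bigr) \, dn \Bigr|
	\leq \mu \bigl\{ n : \Lambda'(n) \in p^{\lfloor m/2 \rfloor} \Z_p \bigr\}.
\]
After dividing the $b_i$ by their common power of $p$, we see from Lemma~\ref{derivatives} that the right side tends to $0$.
\end{proof}

Call a sequence $\alpha_1, \alpha_2, \ldots \in \R^s$ \emph{admissible} if $\|\alpha_i\| = O(p^{-i})$ and there is an index $i_0$ such that $\alpha_{i_0} \in \frac{1}{p} \Z^s \setminus \Z^s$. Implied constants below may depend on this sequence and on $p$, $s$, and $d$.

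Lemma~\ref{digits} cannot be applied directly to $H_K$, since in general $H_K(x)$ depends on the low digits of $x$ as well as the high ones. We remove the low digits by averaging over translations that do not change them.

\begin{proposition}\label{integral}
If $(\alpha_i)_{i \geq 1}$ is admissible, then
\[
	S_K = \int e\Bigl( \sum_{i \geq 1} \bigl\langle \alpha_i, H_K(\lambda(n + i)) \bigr\rangle \Bigr) \, dn
\]
tends to $0$ as $K \to \infty$.
\end{proposition}

\begin{proof}
Fix an integer $B > s$ so large that $L = \lfloor B^{1/3} \rfloor$ is at least $i_0$. We will let $K \to \infty$ first and $B \to \infty$ afterward. Let $j = \lfloor \log_p K \rfloor - B$ and $K_0 = \lfloor K/p^j \rfloor$, so that $p^B \leq K_0 < p^{B+1}$. Write $\E_y$ for the average over $y \in p^s \Z_p$.

For $n \in \Z_p$ and $y \in p^s \Z_p$, define $a_i$ and $z_i$ by
\[
	a_i = \sigma^j \lambda(n + i),
	\qquad
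	\lambda(n + i + p^j y) = \lambda(n + i) + p^j z_i.
\]
By Lemma~\ref{logarithm}, we have $z_i \in p^s \Z_p$ and $z_i \equiv y \lambda'(n + i) \pmod{p^j}$. Replace $n$ by $n + p^j y$ in the definition of $S_K$, average over $y$, and take absolute values inside the integral. Statement~4 of Lemma~\ref{sums} gives
\begin{equation}\label{averaged}
	|S_K| \leq \int \Bigl| \E_y \, e\Bigl( \sum_{i \geq 1} \bigl\langle \alpha_i, H_{K_i}(a_i + z_i) - H_{K_i}(a_i) \bigr\rangle \Bigr) \Bigr| \, dn,
\end{equation}
where each $K_i \in \{K_0, K_0 + 1\}$ depends on $n$ but not on $y$.

We simplify the right side of \eqref{averaged} in three ways. First, by statement~2 of Lemma~\ref{sums}, discarding the terms with $i > L$ introduces an error of $O(B p^{-L})$. Second, the remaining terms $H_{K_i}(a_i)$ do not depend on $y$, so they can be dropped. Third, by statement~1 of Lemma~\ref{sums},
\[
	H_{K_i}(a_i + z_i) = H_{K_i}\bigl( a_i + y \lambda'(n + i) \bigr)
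\]
unless $a_i + y \lambda'(n + i)$ lies in one of $K_i$ residue classes modulo $p^{j-s}$. Since $\lambda'(n + i)$ is a unit, the proportion of such $y$ is at most $p^{B + 1 + 2 s - j}$, which tends to $0$ as $K \to \infty$.

For $\kappa = (\kappa_1, \dots, \kappa_L) \in \{p^B, \dots, p^{B+1}\}^L$, define functions of $x, a \in \Z_p^L$ and $n \in \Z_p$ by
\[
	\Gamma_\kappa(x) = \prod_{i=1}^L e\bigl( \langle \alpha_i, H_{\kappa_i}(x_i) \rangle \bigr),
	\qquad
	\Psi_\kappa(n, a) = \bigl| \E_y \, \Gamma_\kappa(a + y V(n)) \bigr|,
\]
where $V(n) = (\lambda'(n + 1), \dots, \lambda'(n + L))$. The estimate in the third simplification shows that $\Psi_\kappa$ changes by at most $2 L p^{B + 1 + 2 s - M}$ when its arguments are altered by multiples of $p^M$. Hence $\Psi_\kappa$ is continuous. We have shown that
\[
	|S_K| \leq \sum_{\kappa \in \{K_0, K_0 + 1\}^L} \int \Psi_\kappa\bigl( n, \sigma^j \lambda(n + 1), \dots, \sigma^j \lambda(n + L) \bigr) \, dn + O(B p^{-L}) + o(1).
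\]
For fixed $B$ there are only finitely many $\kappa$. Lemma~\ref{digits} and the Cauchy--Schwarz inequality therefore give
\begin{equation}\label{limit}
	\limsup_{K \to \infty} |S_K|
	\leq 2^L \max_\kappa \Bigl( \iint \Psi_\kappa(n, a)^2 \, da \, dn \Bigr)^{1/2} + O(B p^{-L}).
\end{equation}

It remains to bound the double integral. Let $\widehat \Gamma_\kappa(\theta)$, for $\theta \in (\Q_p/\Z_p)^L$, be the Fourier coefficients of $\Gamma_\kappa$. Averaging over the translations $y V(n)$ retains the coefficient at $\theta$ if $p^s \sum_i \theta_i \lambda'(n + i) \in \Z_p$, and it annihilates that coefficient otherwise. By Parseval's identity,
\[
	\iint \Psi_\kappa(n, a)^2 \, da \, dn
	= \sum_\theta \bigl| \widehat \Gamma_\kappa(\theta) \bigr|^2 \,
	\mu \Bigl\{ n : p^s \sum_{i=1}^L \theta_i \lambda'(n + i) \in \Z_p \Bigr\}.
\]
By statement~3 of Lemma~\ref{sums}, the factor of $\Gamma_\kappa$ with index $i_0$ has mean $0$ on every coset of $p^{B+1} \Z_p$. Hence $\widehat \Gamma_\kappa(\theta) = 0$ if $p^{B+1} \theta_{i_0} \in \Z_p$. Every other $\theta$ can be written as $p^{-m} (\beta_1, \dots, \beta_L)$, where $m > B$, each $\beta_i \in \Z_p$, and some $\beta_i$ is a unit. By Lemma~\ref{derivatives}, the corresponding measure is at most $L p^{2 w + 1 - (B - s)/L}$.

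Since $\sum_\theta | \widehat \Gamma_\kappa(\theta) |^2 = 1$, inequality~\eqref{limit} becomes
\[
	\limsup_{K \to \infty} |S_K|
	= O\bigl( 2^L L^{1/2} p^{-(B - s)/(2 L)} + B p^{-L} \bigr).
\]
The right side tends to $0$ as $B \to \infty$, because $L = \lfloor B^{1/3} \rfloor$.
\end{proof}

Now we return from $\Z_p$ to the integers. This step is easy, because the range of $n$ in \eqref{coefficient} is exponentially long in $K$, whereas $H_K$ is nearly periodic with a period that is polynomial in $K$.

\begin{theorem}\label{sum}
If $(\alpha_i)_{i \geq 1}$ is admissible, then
\[
	\sum_{n < N} e\Bigl( \sum_{i \geq 1} \langle \alpha_i, c(n + i) \rangle \Bigr) = o(N).
\]
\end{theorem}

\begin{proof}
Denote the summand by $\phi(n)$. For $K \geq 2$, let $I_K = \{r_{K-1}, \dots, r_K - 1\}$, and define a function on $\Z_p$ by
\[
	\phi_K(n) = e\Bigl( \sum_{i=1}^K \bigl\langle \alpha_i, H_K(\lambda(n + i)) \bigr\rangle \Bigr).
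\]
We have $\|H_K\| \leq p K$, and $\|c(n + i)\| \leq p (K + i)$ for $n \in I_K$. Hence the terms with $i > K$ contribute $O(K p^{-K}) = O(1/K)$, both in $S_K$ and in $\phi(n)$. It follows that $\int \phi_K = S_K + O(1/K)$. It also follows, by \eqref{coefficient}, that $\phi(n) = \phi_K(n) + O(1/K)$ for all but the last $K$ elements of $I_K$.

Choose $M$ such that $K^3 \leq p^{M-s} < p K^3$. Call $n \in \Z_p$ exceptional if $\lambda(n + i) \equiv k \pmod{p^{M-s}}$ for some $1 \leq i \leq K$ and $0 \leq k < K$. Since $\lambda$ is an isometry, the exceptional set is a union of cosets of $p^M \Z_p$, and its measure is at most $1/K$. By statement~1 of Lemma~\ref{sums}, $\phi_K$ is constant on every other coset. The average of $\phi_K$ over any $p^M$ consecutive integers is therefore $S_K + O(1/K)$.

Consequently, for every interval $I \subseteq I_K$,
\[
	\sum_{n \in I} \phi(n) = |I| \bigl( S_K + O(1/K) \bigr) + O(K^3).
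\]
Apply this to $I = I_K \cap [0, N)$ and sum over the $O(\log N)$ relevant values of $K$. The total is $o(N)$, since $S_K \to 0$ by Proposition~\ref{integral}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The series $f$ and $g$ are automatic by Example~\ref{automatic}, and $f$ is algebraic by Theorem~\ref{Christol}. In the chosen basis of $\F_q$, the coefficient of $t^n$ in $f g$ is $c(n) \bmod p$. Each tuple $\alpha_1, \dots, \alpha_\ell$ in statement~1 of Theorem~\ref{Weyl} becomes admissible when we extend it by zeros. Hence $f g$ is normal by Theorem~\ref{sum}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{real}]
The digit sequences of $\xi$ and $\eta$ are those of Example~\ref{automatic}. We have $\xi \eta = \sum_{n \geq 0} c(n) p^{-n}$. For an integer $A \neq 0$, it follows that
\[
	A p^n \xi \eta \equiv \sum_{i \geq 1} \frac{A}{p^i} \, c(n + i) \pmod 1.
\]
The sequence $\alpha_i = A/p^i$ is admissible, with $i_0 = \nu(A) + 1$. Now apply Theorem~\ref{sum} and statement~2 of Theorem~\ref{Weyl}.
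\end{proof}

Since $f$ and $g$ have linear complexity by Theorem~\ref{Christol}, we obtain the answer to Firicel's question.

\begin{corollary}\label{rings}
Over every finite field, neither $\Pol$ nor $\Zer$ is a ring. Moreover, $\Zer$ contains no ring that contains all automatic series.
\end{corollary}

\begin{corollary}
A quotient of two automatic series can be normal.
\end{corollary}

\begin{proof}
Write $f = t^m f_1$ with $f_1(0) \neq 0$. The power series $1/f_1$ is algebraic, so it is automatic. The quotient of $g$ by $1/f_1$ is $t^{-m} f g$, which is normal.
\end{proof}

In characteristic $2$, squaring merely dilates the coefficient sequence and permutes the alphabet, so it preserves $\Pol$ and $\Zer$. This fails in every other characteristic.

\begin{corollary}
If $p$ is odd, then $f + g \in \Pol$ and $(f + g)^2$ is normal.
\end{corollary}

\begin{proof}
We have $\rho_{f+g}(N) \leq \rho_f(N) \rho_g(N) = O(N^2)$. In the sum $f^2 + 2 f g + g^2$, the term $g^2$ has $O((\log N)^2)$ nonzero coefficients among the first $N$, so it does not affect frequencies.

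The series $2 f g$ is normal. The series $f^2$ is algebraic, so it lies in $\Zer$. Every limit of the empirical measures of the pair $(2 f g, f^2)$ is therefore a joining of the uniform Bernoulli measure with a measure of entropy zero. By Furstenberg's disjointness theorem~\cite[Theorem~I.2]{Furstenberg}, such a joining is a product measure. Its image under addition is the uniform Bernoulli measure, so $2 f g + f^2$ is normal.
\end{proof}

The following questions are left open by our method.
\begin{itemize}
\item
Given an irrational algebraic series $F$, is there always an automatic series $G$ such that $F G$ is normal? Theorem~\ref{multipliers} provides a series $G$ of linear complexity such that every word occurs in $F G$, but it does not control frequencies.

\item
Can the reciprocal of an automatic series be normal?

\item
Is there a version of Theorem~\ref{real} for bases that are not prime powers? The proof of statement~3 of Lemma~\ref{sums} uses the fact that $p$ is prime.
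\end{itemize}

\section{Examples}\label{examples}

\begin{example}
Let $q = 2$ and $d = 9$. Then $u(m) = 1$ precisely when the odd part of $m$ is congruent to $3$ modulo $4$, so
\[
	f = t^3 + t^6 + t^7 + t^{11} + t^{12} + t^{14} + t^{15} + t^{19} + \cdots
\]
satisfies the quadratic equation
\[
	f^2 + f = \frac{t^3}{1 + t^4}.
\]
The second factor is $g = 1 + t + t^{10} + t^{91} + t^{820} + \cdots$. The sequence $(c(n))_{n \geq 0}$ begins
\[
	0, 0, 0, 1, 1, 0, 1, 2, 1, 0, 0, 1, 2, 2, 1, 2, 2, 1, 0, 1, 1, 1, 2, 2, \dots.
\]
Theorem~\ref{main} says that this sequence is normal when reduced modulo $2$. Theorem~\ref{real} says that the real number
\[
	\sum_{n \geq 0} \frac{c(n)}{2^n}
	= \Bigl( \sum_{j \geq 0} \frac{2^{2^j}}{16^{2^j} - 1} \Bigr) \Bigl( \sum_{k \geq 0} 2^{-(9^k - 1)/8} \Bigr)
\]
is normal in base $2$.

To illustrate \eqref{coefficient}, take $n = 91 = r_3$, for which $\lambda(n) = 3$. The sum $c(91) = u(91) + u(90) + u(81) + u(0)$ agrees term by term with $H_4(3) = u(3) + u(2) + u(1) + u(0)$.
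\end{example}

\begin{example}
It matters that the exponents $r_k$ are dense in $\Z_p$. Keep $f$ as in the previous example, and replace $g$ with $\sum_{k \geq 0} t^{9^k}$. If $n \equiv 2 \pmod 4$, then $n - 9^k \equiv 1 \pmod 4$, so $u(n - 9^k) = 0$ for every $k$. Every fourth coefficient of the product vanishes, and the word $1111$ never occurs.
\end{example}

\section{Multipliers and reciprocals}\label{multipliers section}

In this section we prove Theorem~\ref{multipliers}. We use one linear-algebraic fact. For $R = \sum_{n \geq 0} b_n t^n$, write $R[m, \ell]$ for the vector $(b_m, \dots, b_{m + \ell - 1}) \in \F_q^\ell$.

\begin{lemma}\label{span}
Let $R \in \F_q[[t]]$. Suppose that there is no nonzero polynomial $Q$ of degree less than $\ell$ such that $Q R$ is a polynomial. Then $\F_q^\ell$ has a basis each of whose elements equals $R[m, \ell]$ for infinitely many $m$.
\end{lemma}

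\begin{proof}
Otherwise there is a nonzero linear form $(x_0, \dots, x_{\ell-1}) \mapsto \sum_i \gamma_i x_i$ that vanishes on $R[m, \ell]$ for all large $m$. Then $Q R$ is a polynomial for $Q = \sum_i \gamma_i t^{\ell - 1 - i}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{multipliers}]
A sequence that contains every word contains every word infinitely often. We may therefore multiply $F$ by a power of $t$ and assume that $F \in \F_q[[t]]$.

We construct $G$ in stages, beginning with the polynomial $1$ and with the exponent $0$ marked. Each stage marks finitely many exponents, larger than all those marked before, and assigns coefficients to them. Unmarked exponents have coefficient $0$. A \emph{gap} is the interval between two consecutive marked exponents. We maintain the following conditions.
\begin{enumerate}
\item The gaps created at a given stage decrease in length from left to right, and they are longer than all gaps created at earlier stages.
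\item When all gaps are listed in order of length, each is at least twice as long as its predecessor.
\end{enumerate}

These conditions imply the bound on complexity. At most $q N$ words of length $N$ arise from intervals that contain at most one marked exponent. Any other interval of $N$ consecutive exponents contains a gap of length less than $N$. By condition~2, the total length of all such gaps is less than $2 N$. By condition~1, their union consists of at most two intervals, namely an initial segment of complete stages and a final segment of the following stage. Hence there are at most $4 N$ possible starting points for such an interval, and $\rho_G(N) \leq (q + 4) N$.

Now list all tasks of the form ``make the word $W$ occur in $F G$'' or ``make the word $W$ occur in $1/G$''. Each completed task concerns only finitely many coefficients. We choose all later exponents so large that these coefficients do not change.

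Consider a task for a word $W$ of length $\ell$. In a preliminary stage, we append a single term $t^m$, with $m \geq \ell$ large enough to maintain conditions~1 and 2. Let $G_0$ be the resulting polynomial. Put
\[
	(E, R) = (F G_0, F)
	\qquad \text{or} \qquad
	(E, R) = (1/G_0, -1/G_0^2),
\]
according to the type of the task. The series $R$ satisfies the hypothesis of Lemma~\ref{span}. In the first case this is because $F$ is irrational, and in the second case it is because $\deg G_0 \geq \ell$.

Choose $m_1 < \dots < m_\ell$ such that the vectors $R[m_i, \ell]$ form a basis of $\F_q^\ell$. Since each basis vector occurs infinitely often, we can make $m_2 - m_1$ at least twice the length of every existing gap, and we can make each subsequent difference at least twice the one before it. Mark the exponents
\[
	n - m_\ell < \dots < n - m_1,
\]
where $n \geq 2 m_\ell + \ell$ is large enough to maintain conditions~1 and 2. Choose $\gamma_1, \dots, \gamma_\ell \in \F_q$ such that
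\[
	E[n, \ell] + \sum_{i=1}^\ell \gamma_i R[m_i, \ell] = W,
\]
and let $h = \sum_i \gamma_i t^{n - m_i}$. Then $(E + R h)[n, \ell] = W$.

In the first case, $F (G_0 + h) = E + R h$. In the second case, $1/(G_0 + h) \equiv E + R h \pmod{t^{2 (n - m_\ell)}}$, and $2 (n - m_\ell) \geq n + \ell$. Thus in both cases, replacing $G_0$ with $G_0 + h$ completes the task. The limit of these polynomials is the required series $G$.
\end{proof}

\begin{corollary}
Neither $\Pol$ nor $\Zer$ is closed under taking reciprocals of nonzero elements. Moreover, for $F \in \F_q((t))$ the following are equivalent.
\begin{enumerate}
\item $F$ is a rational function.
\item $F \Pol \subseteq \Pol$.
\item $F \Zer \subseteq \Zer$.
\item $F G \in \Zer$ for every $G$ such that $\rho_G(N) = O(N)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The series $G$ of Theorem~\ref{multipliers} belongs to $\Pol$, whereas $1/G \notin \Zer$. Statement~1 implies statements~2 and 3 because $\Pol$ and $\Zer$ are vector spaces over $\F_q(t)$~\cite{Firicel}. Each of statements~2 and 3 implies statement~4, and statement~4 implies statement~1 by Theorem~\ref{multipliers}.
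\end{proof}

\end{document}
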